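\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\disc}{\mathsf{D}}
\newcommand{\ball}{\mathsf{B}}
\newcommand{\mean}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Prob}{\operatorname{Prob}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{Universal asymptotics for\\ optimally conditioned polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
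Let $\alpha_N$ be the least Shub--Smale condition number of a complex polynomial of degree $N$, which is known to have order $\sqrt N$. We prove that $\alpha_N/\sqrt N$ converges, with a power-saving error term. The limit is universal: the same number governs the best-conditioned sections of high powers of any positive line bundle on any compact Riemann surface. Evaluating on the hexagonal torus shows that it is at most $0.51496\ldots$. The proof moves a nearly flat piece of an optimal section from one surface to another, amplifies it near its boundary, and repairs the seams between copies by a random perturbation.
\end{abstract}

\maketitle

\section{Introduction}

Many extremal problems about large point configurations lose track of the space on which they are posed. The densest packing of a closed surface by small discs, for instance, has a limiting density that can be computed in the plane. The linear term in the minimal logarithmic energy of the sphere is also given by a planar problem \cite{BS}. Such results are proved by cutting a good configuration into pieces and reassembling them. This succeeds because a small proportion of misplaced points has a small effect.

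The condition number of a polynomial is less forgiving. It measures the sensitivity of the \emph{worst} root to a change of coefficients, so one misplaced root can make it infinite. Shub and Smale made it the basis of their complexity analysis of homotopy methods \cite{SS1}, and their search for well-conditioned polynomials \cite{SS3} led to Smale's seventh problem \cite{Smale}. The least condition number $\alpha_N$ in degree $N$ has order $\sqrt N$ \cite{BEMO}, and the problem of its finer asymptotics was taken up in \cite{BL}. To our knowledge, it has remained open whether $\alpha_N/\sqrt N$ converges.

We show that it does. The paper makes two contributions.
\begin{enumerate}
\item We prove that $\alpha_N=c_*\sqrt N+O(N^{1/2-1/200})$, and that the constant $c_*$ is the same on every polarized Riemann surface (Theorems \ref{thm:poly} and \ref{thm:univ}).
\item We give a method for cutting and reassembling holomorphic sections that keeps every zero well conditioned, although the section is controlled only in $L^2$ (Theorem \ref{thm:transfer}).
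\end{enumerate}

Universality allows a single theta function to serve as a test case for polynomials of all large degrees. Together with a known energy estimate, this gives $0.472<c_*<0.515$. We do not determine the exact value of $c_*$, and we do not treat systems in several variables.

\para{Structure of the paper.} Section \ref{sec:prelim} fixes notation and collects the standard tools. Section \ref{sec:main} states the results and the three propositions on which they rest. The results are deduced in Section \ref{sec:proofs}, the propositions are proved in Section \ref{sec:transfer}, and three routine lemmas are proved in Section \ref{sec:tech}.

\para{Related work.} Shub and Smale asked for explicit polynomials of degree $N$ with condition number at most $N$ \cite{SS3}. Beltr\'an, Etayo, Marzo and Ortega-Cerd\`a solved this problem and established the order $\sqrt N$ \cite{BEMO}. Beltr\'an and Lizarte gave explicit constants, using a construction in the degrees $N=4M^2$ \cite{BL}. The lower bounds in these papers come from logarithmic energy, whose relation to the condition number is studied further in \cite{Etayo}. Our lower bound on $c_*$ is that argument, with the energy estimate of Lauritsen \cite{Lauritsen}.

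For the energy itself, B\'etermin and Sandier proved that the linear term exists \cite{BS}, building on the screening method of Sandier and Serfaty \cite{SaSe}. Screening controls a sum over all the points, whereas we need a bound at each one. Bounds of that kind belong to Donaldson's theory of quantitative transversality \cite{Donaldson}. We take from it the idea of perturbing an almost holomorphic section by peak sections and then correcting it. That theory loses a constant factor, and most of our work goes into avoiding this loss.

To reduce to flat pieces we use the Freudenthal--Kuhn, or edgewise, subdivision \cite{EG} of a smooth triangulation. Its cells keep a uniform shape as they shrink. Lim, Bobrowski and Skraba use it in this way to carry limit theorems from Euclidean space to curved spaces \cite{LBS}.

\section{Preliminary notions}\label{sec:prelim}

The following conventions apply throughout.
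\begin{itemize}[noitemsep]
\item $\disc(z,r)$ is a closed disc in $\CC$, $\ball(x,r)$ is a closed geodesic ball, and $Q_t=[-t,t]^2\subset\CC$.
\item $|U|$ is the area of $U$. Integrals over regions are taken with respect to area.
\item $R$ is a large parameter and $\Lambda=\log R$. Positive constants $C,c$ may change from line to line. They never depend on $R$ or on the powers of the line bundles.
\item $a\lessapprox b$ means $a\le C\Lambda^Cb$. A quantity is \emph{negligible} if it is $O(R^{-n})$ for every $n$. An example is $R^Ce^{-c\Lambda^2}$.
\end{itemize}

\para{Condition number.} Let $P(w)=\sum_{j=0}^Na_jw^j$ have degree $N$. Its Bombieri--Weyl norm and its normalized condition number are given by
\[
\|P\|^2=\sum_{j=0}^N\binom Nj^{-1}|a_j|^2,\qquad
\mu(P)=\max_{P(w)=0}\frac{\sqrt N\,\|P\|\,(1+|w|^2)^{N/2-1}}{|P'(w)|}.
\]
We put $\alpha_N=\inf\{\mu(P):\deg P=N\}$.

\para{Polarized surfaces.} A \emph{polarized surface} is a compact connected Riemann surface $X$ together with a holomorphic line bundle $L$ carrying a smooth Hermitian metric of positive curvature. If $\mathbf e$ is a local holomorphic frame and $|\mathbf e|^2=e^{-\varphi}$, then $g=\varphi_{w\bar w}|dw|^2$ is a globally defined Riemannian metric. We write $X_k$ for $X$ with the metric $kg$.

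For sections of $L^k$, all distances, areas and derivatives refer to $X_k$ and to the Chern connection, and $|\nabla s|$ is the operator norm. With this normalization, a nonzero holomorphic section satisfies
\begin{equation}\label{eq:laplace}
\Delta\log|s|=-2\qquad\text{away from its zeros.}
\end{equation}
For a nonzero $s\in H^0(X,L^k)$ and a nonempty open set $U\subset X$, define
\[
\mean_U(s)=\frac1{|U|}\int_U|s|^2,\qquad
\kappa(s)=\frac{\mean_X(s)^{1/2}}{\min_{s(x)=0}|\nabla s(x)|},\qquad
\kappa_k(X)=\inf_s\kappa(s).
\]
We also use $\mean_U$ for smooth sections.

On $\PP^1$ take $L=\mathcal O(1)$ and $\varphi=\log(1+|w|^2)$. A polynomial $P$ of degree $N$ defines a section $s$ of $L^N$ with $\mean_{\PP^1}(s)=\|P\|^2/(N+1)$. At a root, $|\nabla s|=N^{-1/2}|P'(w)|(1+|w|^2)^{1-N/2}$. A rotation moves the zeros of any section away from infinity, so
\begin{equation}\label{eq:dictionary}
\alpha_N=\sqrt{N+1}\;\kappa_N(\PP^1).
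\end{equation}

\para{The flat model.} For a holomorphic function $F$ on a domain in $\CC$, put
\[
|F|_*(z)=|F(z)|e^{-|z|^2/2},\qquad \D F=F'-\bar zF,\qquad
(\tau_aF)(z)=F(a+z)e^{-\bar az-|a|^2/2}.
\]
Then $|\tau_aF|_*(z)=|F|_*(a+z)$ and $|\D\tau_aF|_*(z)=|\D F|_*(a+z)$. The Bargmann projection
\[
(\Pi u)(z)=\frac1\pi\int_\CC u(\zeta)e^{(z-\zeta)\bar\zeta}
\]
is the orthogonal projection of $L^2(\CC,e^{-|z|^2})$ onto the entire functions \cite{Zhu}. It commutes with every $\tau_a$, and
\begin{equation}\label{eq:kernel}
|\Pi u|_*(z)\le\frac1\pi\int_\CC|u|_*(\zeta)\,e^{-|z-\zeta|^2/2}.
\end{equation}
If $h$ is holomorphic near $\disc(0,\Lambda)$ and $|z|<\Lambda$, the Cauchy--Pompeiu formula applied to $\zeta\mapsto h(\zeta)e^{(z-\zeta)\bar\zeta}$ gives
\begin{equation}\label{eq:reproduce}
\frac1\pi\int_{\disc(0,\Lambda)}h(\zeta)e^{(z-\zeta)\bar\zeta}
=h(z)-\frac1{2\pi i}\oint_{|\zeta|=\Lambda}\frac{h(\zeta)e^{(z-\zeta)\bar\zeta}}{\zeta-z}\,d\zeta .
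\end{equation}

\para{Charts.} The next three lemmas compare $X_k$ with the flat model. In each of them $R$ is large in terms of $X$, and $k\ge R^8$.

\begin{lem}\label{lem:chart}
At each point of $X_k$ there are a centred holomorphic coordinate $z$, with any prescribed direction of the real axis, and a holomorphic frame $\mathbf e$ with the following property. For holomorphic $s=F\mathbf e^k$ and $|z|\le5R$,
\[
kg=(1+O(R^{-1}))|dz|^2,\qquad |s|=(1+O(R^{-1}))|F|_*,
\]
\[
|\nabla s|=(1+O(R^{-1}))|\D F|_*+O(R^{-1})|F|_* .
\]
Moreover, if $s$ is holomorphic on $\ball(x,1)$, then
\begin{equation}\label{eq:cauchy}
|s(x)|^2+|\nabla s(x)|^2+|\nabla^2s(x)|^2\le C\int_{\ball(x,1)}|s|^2 .
\end{equation}
\end{lem}

From now on, a \emph{chart} means a pair $(z,\mathbf e)$ supplied by this lemma. Its \emph{square} is the subset of $X_k$ corresponding to $Q_R$. The estimate \eqref{eq:cauchy} also holds in the flat model.

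\begin{lem}\label{lem:packing}
There is a family of charts whose squares are disjoint and cover all but a fraction $O(R^{-1})$ of the area of $X_k$.
\end{lem}

\begin{lem}\label{lem:dbar}
For every smooth section $\sigma$ of $L^k$ there is a holomorphic section $s$ with $\|s-\sigma\|_{C^1}\le C\|\bar\partial\sigma\|_{C^1}$.
\end{lem}

\para{The local lemma.} We use the symmetric form of the Lov\'asz local lemma.

\begin{lem}[\cite{EL}; see {\cite[Corollary 5.1.2]{AS}}]\label{lem:LLL}
Consider finitely many events, each of probability at most $q$, and each mutually independent of all but at most $D$ of the others. If $eq(D+1)\le1$, then with positive probability none of them occurs.
\end{lem}

\section{Statement of main results}\label{sec:main}

\subsection{The case of polynomials}

We use the known order of growth as an input.

\begin{thm}[Beltr\'an--Etayo--Marzo--Ortega-Cerd\`a \cite{BEMO}]\label{thm:BEMO}
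There are constants $c,C>0$ such that $c\sqrt N\le\alpha_N\le C\sqrt N$ for all large $N$.
\end{thm}

Our first result replaces the two constants by one.

\begin{thm}[Asymptotics of the least condition number]\label{thm:poly}
There is a constant $c_*$ such that
\[
\alpha_N=c_*\sqrt N+O\big(N^{1/2-1/200}\big).
\]
It satisfies
\[
0.472\ldots=e^{-3/4}\le c_*\le\frac{(2\pi)^{5/2}}{3^{3/4}\,\Gamma(1/3)^{9/2}}=0.51496\ldots
\]
\end{thm}

No attempt has been made to optimize the exponent $1/200$.

\subsection{The case of Riemann surfaces}

Theorem \ref{thm:poly} will be deduced from the following statement.

\begin{thm}[Universality]\label{thm:univ}
There is a constant $c_*\in(0,\infty)$ such that every polarized surface $X$ satisfies
\[
\kappa_k(X)=c_*+O\big(k^{-1/200}\big)\qquad(k\to\infty).
\]
Only the implied constant depends on the surface, the bundle and the metric. If $X$ has genus one and $g$ is flat, then $c_*=\inf_{k\ge1}\kappa_k(X)$.
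\end{thm}

The proof is local, so it also describes the nearly optimal sections.

\begin{cor}[Equidistribution of mass]\label{cor:equi}
Let $s_k\in H^0(X,L^k)$ satisfy $\kappa(s_k)\to c_*$. Then the probability measures with density proportional to $|s_k|^2$ converge weakly to the normalized area measure of $X$.
\end{cor}

\subsection{Transfer between surfaces}

All of these results come from one inequality. It says that a well-conditioned section on any part of one surface yields an almost equally good section on the whole of another.

\begin{thm}[Transfer inequality]\label{thm:transfer}
Let $X,Y$ be polarized surfaces, let $M>0$, and let $U\subset X$ be a nonempty open set with smooth, possibly empty, boundary. There are constants $C,k_0$ with the following property. Suppose that $k,l\ge k_0$ and that $s\in H^0(X,L^k)$ satisfies
\[
\mean_X(s)\le M,\qquad |\nabla s|\ge1\ \text{ at every zero of }s .
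\]
Then
\[
\kappa_l(Y)^2\le\mean_U(s)+C\min(k,l)^{-1/200}.
\]
\end{thm}

Fix $X,Y,U,M,k,l,s$ as in the theorem. Constants may now depend on $X,Y,U,M$. Put
\[
R=\min(k,l)^{1/8},\qquad W=R^{4/5},\qquad \beta=R^{1/1000},\qquad \m=\mean_U(s).
\]
Note that $\m\le C$, and that we may assume $R$ to be large.

\para{Step 1. Extracting a flat piece.} We choose a square on which the mass of $s$ is at most about average. We also need to know that $s$ is small there only near its zeros.

\begin{prop}\label{prop:extract}
There is a holomorphic function $F$ on $\disc(0,4R)$, with zero set $Z$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\int_{Q_R}|F|_*^2\le(\m+CR^{-1/20})|Q_R|$ and $\int_{\disc(0,4R)}|F|_*^2\le CR^{41/20}$;
\item $|\D F|_*\ge1$ on $Z$;
\item if $|z|\le2R$, then $\#(Z\cap\disc(z,\Lambda))\lessapprox1$ and $\min(1,\dist(z,Z))\lessapprox|F|_*(z)$.
\end{enumerate}
\end{prop}

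\para{Step 2. Amplifying the edge.} Joining copies of $F$ will damage the zeros near the seams by a power of $\log R$. We compensate in advance, by making the function at least $\beta$ times larger near the edge of a slightly smaller square. The amplified region is thin, so it costs little in $L^2$.

\begin{prop}\label{prop:amplify}
There are a number $b\in[R-R^{9/10},R-W]$ and an entire function $G$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\int_\CC|G|_*^2\le(\m+CR^{-1/20})|Q_R|$, and $|G|_*(z)\le R^2e^{-\dist(z,Q_b)^2/4}$ for all $z$;
\item if $z\in Q_{b-\Lambda}$ and $|G|_*(z)\le R^{-2}$, then $|\D G|_*(z)\ge1-R^{-1/10}$;
\item if $z\in Q_{b-\Lambda}\setminus Q_{b-4\Lambda}$, then for every $t>0$,
\[
\big|\{\zeta\in\disc(z,1):|G|_*(\zeta)\le t\}\big|\lessapprox t^2/\beta^2 .
\]
\end{enumerate}
\end{prop}

\para{Step 3. Repairing the seams.} We place a copy of $G$ in each square of a packing of $Y_l$ and fill the gaps with random peak sections. Property (iii) makes the tails of these sections harmless, whatever their size.

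\begin{prop}\label{prop:assemble}
If $b$ and $G$ are as in Proposition \ref{prop:amplify}, then $\kappa_l(Y)^2\le\m+CR^{-1/25}$.
\end{prop}

\section{Proof of the main results}\label{sec:proofs}

Propositions \ref{prop:extract}--\ref{prop:assemble} give Theorem \ref{thm:transfer}, because $R^{-1/25}=\min(k,l)^{-1/200}$.

\subsection{Proof of Theorem \ref{thm:univ} and Corollary \ref{cor:equi}}

By Theorem \ref{thm:BEMO} and \eqref{eq:dictionary}, $\kappa_k(\PP^1)$ is bounded for large $k$. Apply Theorem \ref{thm:transfer} with $U=X=\PP^1$ and $k=l$ to a nearly optimal section, scaled so that the minimum of $|\nabla s|$ over its zeros is $1$. This shows that $\kappa_l(Y)$ is bounded for large $l$, for every $Y$.

We can therefore apply the theorem in the same way to any pair $X,Y$, in both directions. For large $k,l$ we obtain
\[
\big|\kappa_k(X)^2-\kappa_l(Y)^2\big|\le C\min(k,l)^{-1/200}.
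\]
Taking $Y=X$ shows that $\kappa_k(X)^2$ is a Cauchy sequence, which converges at the stated rate. Taking $Y=\PP^1$ shows that its limit $c_*^2$ does not depend on $X$. The limit is positive by Theorem \ref{thm:BEMO}, so the same rate holds for $\kappa_k(X)$.

Suppose next that $X$ is a flat torus. Multiplication by a positive integer $n$ is a locally isometric covering $X_{kn^2}\to X_k$. The pull-back of $L^k$ has the same degree and the same curvature as $L^{kn^2}$. Line bundles of equal positive degree on an elliptic curve are translates of one another, and the curvature determines a Hermitian metric up to a constant factor. Pulling back sections thus gives $\kappa_{kn^2}(X)\le\kappa_k(X)$. Letting $n\to\infty$ yields $c_*\le\kappa_k(X)$ for every $k$. This proves Theorem \ref{thm:univ}.

For the corollary, scale $s_k$ as above, so that $\mean_X(s_k)\to c_*^2$. Theorem \ref{thm:transfer} gives $\liminf_k\mean_U(s_k)\ge c_*^2$ for every nonempty open set $U$ with smooth boundary. The measures $\nu_k$ in the corollary therefore satisfy $\liminf_k\nu_k(U)\ge|U|/|X|$. By exhaustion this holds for all open sets, which is equivalent to weak convergence. \qed

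\subsection{Proof of Theorem \ref{thm:poly}}

The asymptotic formula follows from Theorem \ref{thm:univ} and \eqref{eq:dictionary}. It remains to bound $c_*$.

\para{Upper bound.} Let $X=\CC/(\ZZ+\omega\ZZ)$ with $y=\Im\omega>0$. The odd theta function
\[
\theta(w)=\sum_{n\in\ZZ}e^{\pi i\omega(n+1/2)^2+2\pi i(n+1/2)(w+1/2)}
\]
defines a section $s$ of a bundle of degree one, with $\varphi=2\pi(\Im w)^2/y$ and $g=(\pi/y)|dw|^2$. Parseval's identity gives
\[
\mean_X(s)=\int_\RR e^{-2\pi yt^2}dt=(2y)^{-1/2}.
\]
The only zero is $w=0$. Jacobi's formula $|\theta'(0)|=2\pi|\eta(\omega)|^3$, where $\eta$ is the Dedekind function, gives $|\nabla s(0)|^2=4\pi y|\eta(\omega)|^6$. By Theorem \ref{thm:univ},
\[
c_*^2\le\kappa(s)^2=\big(4\sqrt2\,\pi\,y^{3/2}|\eta(\omega)|^6\big)^{-1}.
\]
Now take $\omega=e^{i\pi/3}$ and insert the classical value $|\eta(\omega)|=3^{1/8}\Gamma(1/3)^{3/2}/(2\pi)$.

\para{Lower bound.} We follow the energy argument of \cite{BEMO,BL}. Identify $\PP^1$ with the unit sphere in $\RR^3$, and let $s$ have simple zeros $x_1,\dots,x_N$. After scaling $s$,
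\[
|s(x)|=\prod_j|x-x_j|,\qquad |\nabla s(x_i)|=\frac2{\sqrt N}\prod_{j\ne i}|x_i-x_j| .
\]
The mean of $\log|x-x_j|$ over the sphere is $\log2-\frac12$. Apply Jensen's inequality to the numerator of $\kappa(s)$, and bound the minimum in the denominator by the geometric mean. This gives
\[
\log\kappa(s)\ge N\big(\log2-\tfrac12\big)+\log\frac{\sqrt N}2+\frac1N\sum_{i\ne j}\log\frac1{|x_i-x_j|}.
\]
By \cite{Lauritsen}, for any $N$ points on the unit sphere the sum is at least
\[
\big(\tfrac12-\log2\big)N^2-\tfrac12N\log N+\big(\log2-\tfrac34\big)N-o(N).
\]
Hence $\log\kappa_N(\PP^1)\ge-\frac34-o(1)$. \qed

\section{Proofs of the transfer results}\label{sec:transfer}

\subsection{Extraction and Proposition \ref{prop:extract}}\leavevmode

\para{Step 1: Choice of a square.} Take the packing of $X_k$ from Lemma \ref{lem:packing}. Let $S_1,\dots,S_J$ be those squares that lie in $U$, and let $x_j$ be their centres. Since $\partial U$ is smooth, $J|Q_R|=(1+O(R^{-1}))|U|$. Put
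\[
E_j=\int_{X_k}|s|^2\,\big(1+\dist(x_j,\cdot)/R\big)^{-3}.
\]
A ball of radius $2^iR$ contains at most $C4^i$ centres. So $\sum_j(1+\dist(x_j,y)/R)^{-3}\le C$ for every $y$, and $\sum_jE_j\le C|X_k|$. Averaging over $j$, we find an index with
\[
\int_{S_j}|s|^2+R^{-1/20}E_j\le(\m+CR^{-1/20})|Q_R| .
\]
In particular $E_j\le CR^{41/20}$. Let $F$ be the expression of $s$ in the $j$-th chart, multiplied by $1+C/R$. For a suitable $C$, Lemma \ref{lem:chart} gives (a) and (b).

\para{Step 2: A crude lower bound.} Fix a smooth embedding $\iota:X\to\RR^n$ and put $r(y)=\sqrt k\,|\iota(y)-\iota(x_j)|$. On $X_k$ the function $r$ is comparable to $\dist(x_j,\cdot)$, and $|\Delta(r^2)|\le C$. Define
\[
\mathcal A=R^{11/10}(1+r^2/R^2).
\]
Then $\Delta\log\mathcal A\le C/R^2$. By \eqref{eq:cauchy} and the bound on $E_j$, we have $|s|\le\mathcal A$ and $|\nabla^2s|\le\mathcal A$ on all of $X_k$.

Around each zero $x$ of $s$ draw the ball of radius $\rho_x=1/(2\mathcal A(x))$, and call these the \emph{small balls}. On such a ball $\mathcal A$ stays within a factor $2$ of $\mathcal A(x)$. The map $\nabla s(x)$ is complex linear and has norm at least $1$. Taylor's formula therefore gives, on the boundary circle,
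\[
|s|\ge\rho_x-\mathcal A(x)\rho_x^2=\rho_x/2,\qquad\text{so}\qquad\mathcal A|s|\ge1/8 .
\]
By \eqref{eq:laplace}, $\log(\mathcal A|s|)$ is strictly superharmonic away from the zeros. The minimum principle extends the bound $\mathcal A|s|\ge1/8$ to the whole complement of the small balls.

In the chart, on $\disc(0,4R)$, we conclude that the small balls have radius less than $1/R$, that $|F|_*\le R^2$, and that
\begin{equation}\label{eq:crude}
|F|_*\ge R^{-2}\qquad\text{outside the small balls and on their boundaries.}
\end{equation}

\para{Step 3: Proof of \textup{(c)}.} Let $|z|\le2R$. By \eqref{eq:crude} there is a point $z'$ with $|z-z'|\le2/R$ and $|F|_*(z')\ge R^{-2}$. On $\disc(0,4\Lambda)$ we have $|\tau_{z'}F|\le R^2e^{8\Lambda^2}$. By Jensen's formula, $\disc(z',2\Lambda)$ contains at most $C\Lambda^2$ zeros. This proves the first assertion. It also allows us to choose $\rho\in[\Lambda/2,\Lambda]$ so that the circle of radius $\rho$ about $z$ misses every small ball.

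Assume that $z\notin Z$, and put $f=\tau_zF$. By (b), $|f'|\ge1$ at every zero of $f$. The residue theorem gives
\[
\frac1{f(0)}=\frac1{2\pi i}\oint_{|\zeta|=\rho}\frac{d\zeta}{\zeta f(\zeta)}
-\sum_{f(\zeta)=0,\ |\zeta|<\rho}\frac1{\zeta f'(\zeta)} .
\]
Using \eqref{eq:crude} on the circle, we obtain
\[
\frac1{|F|_*(z)}\le R^2e^{-\Lambda^2/8}+\frac{C\Lambda^2}{\dist(z,Z)} .
\]
This proves the second assertion. \qed

\subsection{Amplification and Proposition \ref{prop:amplify}}

We multiply $F$ by a slowly varying weight and project back to the entire functions. Where $|F|_*$ is very large, $F$ may have nearly double zeros, and even a tiny error could merge them. We therefore make the logarithm of the weight exactly affine near those places.

\para{Step 1: The weight.} Consider the disjoint square annuli $Q_{a+2W}\setminus Q_a$, where $a=R-R^{9/10}+2Wi$ and $0\le i<R^{1/10}/4$. By (a), one of them satisfies
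\begin{equation}\label{eq:layer}
\int_{Q_{a+2W}\setminus Q_a}|F|_*^2\le CR^{19/10}.
\end{equation}
Fix this $a$ and put $b=a+2W$. Then $R-R^{9/10}\le b\le R-W$.

Let $K=R^{7/10}$ and $H=\{z\in Q_R:|F|_*(z)>K\}$. By (a) and \eqref{eq:cauchy}, a $2$-separated subset of $H$ has at most $CR^{41/20}/K^2=CR^{13/20}$ points. Let $I\subset[0,\infty)$ consist of the numbers within $2\Lambda$ of $|\Re z|$ or $|\Im z|$ for some $z\in H$. Its length is at most $C\Lambda R^{13/20}$, which is less than $W/2$.

Let $p$ be the even $C^{1,1}$ function on $\RR$ that vanishes on $[0,a]$ and satisfies
\[
p''=\lambda\,\mathbf 1_{[a,a+W]\setminus I}\quad\text{almost everywhere on }[0,\infty),
\]
where the constant $\lambda$ is chosen so that $p'(a+W)=2W^{-1}\log\beta$. Then $\lambda\le4W^{-2}\log\beta$. We have $0\le p\le4\log\beta$ on $[-b,b]$, and $p\ge\log\beta$ on $[b-W/2,b]$.

Define $\psi(z)=p(\Re z)+p(\Im z)$. It has the following properties:
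\begin{itemize}[noitemsep]
\item $e^\psi=1$ on $Q_a$, $\ 1\le e^\psi\le\beta^8$ on $Q_b$, and $e^\psi\ge\beta$ on $Q_b\setminus Q_{b-4\Lambda}$;
\item $|\nabla\psi|\lessapprox W^{-1}$, and $|\nabla^2\psi|\lessapprox W^{-2}$ almost everywhere;
\item $\psi$ is affine on every disc of radius $\Lambda$ that meets $H$.
\end{itemize}
We set
\[
G=\Pi\big(\mathbf 1_{Q_b}e^\psi F\big).
\]
Since $\Pi$ is an orthogonal projection, \eqref{eq:layer} gives
\[
\int_\CC|G|_*^2\le\int_{Q_R}|F|_*^2+C\beta^{16}R^{19/10}\le(\m+CR^{-1/20})|Q_R| .
\]
On $Q_b$ we have $e^\psi|F|_*\le C\beta^8R^{41/40}$, by (a) and \eqref{eq:cauchy}. The pointwise bound in (i) now follows from \eqref{eq:kernel}.

\para{Step 2: Local form of $G$.} Fix $z_0\in Q_{b-\Lambda}$, and put
\[
A=\max\Big(1,\sup_{\disc(z_0,\Lambda)}|F|_*\Big),\qquad \delta=R^{-3/20}/A,\qquad v=\partial_z\psi(z_0).
\]
Then $A\le R^{11/10}$, $\delta\ge R^{-2}$ and $|v|\lessapprox W^{-1}$. Define the holomorphic functions
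\[
h(\zeta)=e^{v\zeta}(\tau_{z_0}F)(\zeta),\qquad f(z)=h(z+\bar v),\qquad \tilde f=e^{-\psi(z_0)}\tau_{z_0}G .
\]
We claim that
\begin{equation}\label{eq:local}
|\tilde f-f|\le\delta\qquad\text{on }\disc(0,3).
\end{equation}

Because $\Pi$ commutes with $\tau_{z_0}$,
\[
\tilde f(z)=\frac1\pi\int_{Q_b-z_0}e^{\psi(z_0+\zeta)-\psi(z_0)}(\tau_{z_0}F)(\zeta)\,e^{(z-\zeta)\bar\zeta}.
\]
For $|z|\le3$ the integrand is at most $R^2e^{-|\zeta|^2/2+3|\zeta|}$ in modulus, so the region $|\zeta|>\Lambda$ contributes a negligible amount. For $|\zeta|\le\Lambda$ write
\[
e^{\psi(z_0+\zeta)-\psi(z_0)}=e^{v\zeta+\bar v\bar\zeta}\big(1+\vartheta(\zeta)\big),\qquad|\vartheta|\lessapprox W^{-2}.
\]
By \eqref{eq:reproduce} at the point $z+\bar v$, the term without $\vartheta$ contributes $f(z)$, up to a negligible boundary integral.

If $A>K$, then $\disc(z_0,\Lambda)$ meets $H$, so $\vartheta=0$. If $A\le K$, the term with $\vartheta$ contributes at most
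\[
CA\sup|\vartheta|\lessapprox K^2W^{-2}/A=R^{-1/5}/A .
\]
In both cases \eqref{eq:local} holds for large $R$.

\para{Step 3: Proof of \textup{(ii)} and \textup{(iii)}.} On $\disc(0,3)$ we have $|f''|\le CA$ by Cauchy's estimate. By (b) and (c), $f$ has $\lessapprox1$ zeros $\zeta_i$ in this disc, they satisfy $|f'(\zeta_i)|\ge1-C|v|$, and
\begin{equation}\label{eq:flower}
\min\big(1,\min_i|z-\zeta_i|\big)\lessapprox|f(z)|\qquad(|z|\le1).
\end{equation}

Suppose that $|z|\le1$ and $|\tilde f(z)|\le\delta$. Then $|f(z)|\le2\delta$. By \eqref{eq:flower}, $z$ lies in a disc $D_i=\disc(\zeta_i,\rho)\subset\disc(0,2)$ with $\rho=C\Lambda^C\delta$. On this disc, \eqref{eq:local} and Cauchy's estimate give
\[
|\tilde f'-f'(\zeta_i)|\le CA\rho+C\delta\lessapprox R^{-3/20}.
\]
Hence $\tilde f$ is injective on $D_i$, and $|\tilde f'|\ge1-R^{-1/10}$ there.

If $|G|_*(z_0)\le R^{-2}$, then $|\tilde f(0)|\le\delta$. It follows that
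\[
|\D G|_*(z_0)=e^{\psi(z_0)}|\tilde f'(0)|\ge1-R^{-1/10},
\]
which is (ii).

Next, the set $\{z\in\disc(0,1):|\tilde f(z)|\le t\}$ has area $\lessapprox t^2$ for every $t>0$. For $t\le\delta$, it is covered by the discs $D_i$, and each contributes at most $4\pi t^2$ by injectivity. For $t>\delta$, it lies in $\{|f|\le2t\}$, and the bound follows from \eqref{eq:flower}. If $z_0\notin Q_{b-4\Lambda}$, then $|G|_*(z_0+z)\ge\frac12\beta|\tilde f(z)|$ for $|z|\le1$. This proves (iii). \qed

\subsection{Assembly and Proposition \ref{prop:assemble}}\leavevmode

\para{Step 1: An almost holomorphic random section.} Take the packing of $Y_l$ from Lemma \ref{lem:packing}. Let $\chi$ be a smooth cutoff with values in $[0,1]$ and bounded derivatives, equal to $1$ on $Q_{R-1}$ and supported in the interior of $Q_R$. Let $S$ be the smooth section that equals $\chi G\mathbf e^l$ in each square and vanishes elsewhere. Since $b\le R-W$, property (i) and \eqref{eq:cauchy} show that $\|\bar\partial S\|_{C^1}$ is negligible. They also give
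\begin{equation}\label{eq:S}
\|S\|_{C^2}\le CR^2,\qquad\mean_Y(S)\le\m+CR^{-1/20}.
\end{equation}

Let $\Omega_t\subset Y_l$ be the union of the copies of $Q_{b-t}$. Let $\mathcal P$ be a maximal $1$-separated subset of $Y_l\setminus\Omega_{2\Lambda}$. For $p\in\mathcal P$, take a chart centred at $p$ and define the peak section $\phi_p=\chi_0(|z|)\mathbf e^l$. Here $\chi_0$ is a cutoff with values in $[0,1]$ and bounded derivatives, equal to $1$ on $[0,\Lambda]$ and to $0$ on $[\Lambda+1,\infty)$. Thus
\[
|\phi_p|=(1+O(R^{-1}))\,\chi_0(|z|)\,e^{-|z|^2/2},
\]
and $\phi_p$ is supported in $\ball(p,\Lambda+2)$.

Let $\xi_p$, for $p\in\mathcal P$, be independent and uniform in the unit disc, and put
\[
\sigma=S+\beta\sum_{p\in\mathcal P}\xi_p\phi_p .
\]
For every outcome, $\|\bar\partial\sigma\|_{C^1}$ is negligible and $\|\sigma\|_{C^2}\le CR^2$. The difference $\sigma-S$ is bounded by $C\beta$ and vanishes on $\Omega_{4\Lambda}$. The complement of $\Omega_{4\Lambda}$ occupies a fraction $O(R^{-1/10})$ of $Y_l$. So \eqref{eq:S} and the triangle inequality give
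\begin{equation}\label{eq:sigma}
\mean_Y(\sigma)\le\m+C\beta R^{-1/20}\le\m+CR^{-1/25}.
\end{equation}

Put $\gamma=R^{-5}$, and call a point $y$ \emph{bad} if
\[
|\sigma(y)|\le\gamma\qquad\text{and}\qquad|\nabla\sigma(y)|\le1-R^{-1/20}.
\]
We will show that with positive probability there are no bad points.

\para{Step 2: Where bad points can lie.} The local size of the perturbation is measured by the deterministic function
\[
\varrho(y)=\beta\max_{p\in\mathcal P}|\phi_p(y)| .
\]
It is $C\beta$-Lipschitz and at most $2\beta$. It vanishes on $\Omega_{4\Lambda}$, and it is at least $\beta/2$ outside $\Omega_{2\Lambda}$. At most $C\Lambda^2$ of the supports contain any given point, so
\begin{equation}\label{eq:pert}
|\sigma-S|\le C\Lambda^2\varrho,\qquad|\nabla(\sigma-S)|\le C\Lambda^3\varrho+\text{a negligible term}.
\end{equation}

Suppose that $\varrho(y)\le R^{-3}$ and $|\sigma(y)|\le\gamma$. Then $y\in\Omega_{2\Lambda}$, and \eqref{eq:pert} gives $|G|_*\le R^{-2}$ at the corresponding point of the chart. By (ii), Lemma \ref{lem:chart} and \eqref{eq:pert}, we get $|\nabla\sigma(y)|\ge1-CR^{-1/10}$. So $y$ is not bad. Every bad point therefore satisfies $\varrho>R^{-3}$.

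\para{Step 3: Probability of a bad point.} Cover $Y_l$ by the balls $\ball(y_i,1/5)$, where the $y_i$ form a maximal $\frac15$-separated set. Let $\mathcal E_i$ be the event that the $i$-th ball contains a bad point.

If $y$ is bad, then throughout $\ball(y,\gamma)$ we have
\[
|\sigma|\le2\gamma+CR^2\gamma^2\le3\gamma,\qquad\varrho\ge R^{-3}/2 .
\]
By \eqref{eq:pert}, these inequalities force $|S|\le C_1\Lambda^2\varrho$ on the same ball, for a constant $C_1$. Define the deterministic set
\[
T_i=\big\{y\in\ball(y_i,1/4):\ \varrho(y)\ge R^{-3}/2,\ \ |S(y)|\le C_1\Lambda^2\varrho(y)\big\}.
\]
On the event $\mathcal E_i$, the subset of $T_i$ where $|\sigma|\le3\gamma$ has area at least $c\gamma^2$.

For fixed $y\in T_i$, condition on all the coefficients except one for which the maximum defining $\varrho(y)$ is attained. Then $\sigma(y)$ is uniform in a disc of radius $\varrho(y)$. Hence $\Prob(|\sigma(y)|\le3\gamma)\le9\gamma^2/\varrho(y)^2$, and Fubini's theorem gives
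\begin{equation}\label{eq:prob}
\Prob(\mathcal E_i)\le C\int_{T_i}\varrho^{-2}.
\end{equation}

The part of $T_i$ outside $\Omega_{2\Lambda}$ contributes at most $C\beta^{-2}$. The remaining part, if nonempty, lies in one square. There it is contained in a unit disc centred at a point of $Q_{b-2\Lambda}\setminus Q_{b-4\Lambda}$. Split this part into $O(\Lambda)$ pieces according to the dyadic range $t\le\varrho<2t$. On such a piece $|G|_*\le C\Lambda^2t$, so by (iii) its area is $\lessapprox t^2/\beta^2$. Each piece thus contributes $\lessapprox\beta^{-2}$ to \eqref{eq:prob}, and
\[
\Prob(\mathcal E_i)\lessapprox\beta^{-2}=R^{-1/500}.
\]

\para{Step 4: Conclusion.} The event $\mathcal E_i$ depends only on the $\xi_p$ with $\dist(p,y_i)\le\Lambda+3$. It is therefore mutually independent of all but $C\Lambda^2$ of the other events. For large $R$, Lemma \ref{lem:LLL} provides coefficients for which there are no bad points.

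Fix these coefficients. Lemma \ref{lem:dbar} gives a holomorphic section $s'$ such that $\|s'-\sigma\|_{C^1}$ is negligible. At any zero of $s'$ we have $|\sigma|\le\gamma$. That point is not bad, so $|\nabla s'|\ge1-2R^{-1/20}$ there. In particular $s'$ is not identically zero. By \eqref{eq:sigma},
\[
\kappa_l(Y)^2\le\kappa(s')^2\le\m+CR^{-1/25}.
\]
This proves Proposition \ref{prop:assemble}. \qed

\section{Proofs of technical lemmas}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:chart}]
Start from a fixed finite atlas with holomorphic frames. An affine change gives a coordinate $w$ centred at the given point, with the prescribed real direction and with $\varphi_{w\bar w}(0)=1$. Multiplying the frame by the exponential of a quadratic polynomial removes the harmonic part of the $2$-jet of $\varphi$. Then $\varphi=|w|^2+O(|w|^3)$ on a disc of fixed radius, with uniform bounds on the derivatives of each order.

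Put $z=\sqrt k\,w$ and $\varphi_k(z)=k\varphi(z/\sqrt k)$. For $0\le j\le3$, the derivatives of order $j$ of $\varphi_k-|z|^2$ are $O(|z|^{3-j}/\sqrt k)$. This is $O(R^{-1})$ when $|z|\le5R$. The three comparisons now follow from
\[
kg=(\varphi_k)_{z\bar z}|dz|^2,\qquad|s|=|F|e^{-\varphi_k/2},\qquad\nabla s=(F'-F\,\partial_z\varphi_k)\,dz\otimes\mathbf e^k .
\]
Inequality \eqref{eq:cauchy} is Cauchy's estimate for $F$ in a chart centred at $x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:packing}]
Fix a smooth triangulation of $X$, and take its Freudenthal--Kuhn subdivision of order $n=\lceil\sqrt k/R^2\rceil$ (see \cite{EG,LBS}). This cuts each parameter triangle into $n^2$ triangles similar to it. In $X_k$, every resulting cell has diameter and perimeter at most $CR^2$, and area at least $cR^4$.

Work in a chart centred in one cell. On the cell the metric is Euclidean up to a factor $1+O(R^2/\sqrt k)=1+O(R^{-2})$. Select the points $q\in(2R+1)\ZZ^2$ for which $\disc(q,2R)$ lies in the cell. The squares $q+Q_{R+1/2}$ lie in the cell and have disjoint interiors. They cover the cell apart from the $4R$-neighbourhood of its boundary, which has area $O(R^3)$.

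At each selected $q$, take a chart with the same real direction. On $\disc(q,2R)$ the transition map has derivative $1+O(R^{-2})$, so it differs from $z\mapsto z-q$ by $O(R^{-1})$. The square of the new chart therefore lies in the interior of $q+Q_{R+1/2}$ and fills all but a fraction $O(R^{-1})$ of it. Doing this in every cell proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dbar}]
We use the maximum principle, as in \cite{Berndtsson}. On $L^k$-valued $(0,1)$-forms, the Bochner--Kodaira formula reads
\[
2\,\bar\partial\bar\partial^*=\nabla^*\nabla+V,\qquad V=2+O(k^{-1})\ge1 .
\]
This operator is invertible, so there is a smooth form $u$ with $\bar\partial\bar\partial^*u=\bar\partial\sigma$. At a maximum of $|u|$ we have $\Re\langle\nabla^*\nabla u,u\rangle\ge0$, and hence $\|u\|_{C^0}\le2\|\bar\partial\sigma\|_{C^0}$.

In the charts, the operator has uniformly elliptic and uniformly smooth coefficients on the unit disc. Interior Schauder estimates give $\|u\|_{C^2}\le C\|\bar\partial\sigma\|_{C^1}$. The section $s=\sigma-\bar\partial^*u$ is holomorphic and satisfies the required bound.
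\end{proof}

\end{document}
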